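\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{proof}
\usepackage{fullpage}
\usepackage{stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{result}{Result}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathcal C}
\newcommand{\Lat}{\mathcal L}
\newcommand{\Q}{\mathcal Q}
\newcommand{\T}{\mathcal T}
\newcommand{\then}{\mathbin{\&}}
\newcommand{\sem}[1]{\llbracket #1 \rrbracket}
\newcommand{\rl}[1]{\mbox{\scriptsize #1}}

\begin{document}

\title{A short proof of soundness and completeness for orthomodular natural deduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kornell's deductive system $NOM$ is sound and complete for orthomodular lattices, and its rules force implication to be the Sasaki arrow. A short, self-contained proof of this theorem is given. Each formula is represented by the set of contexts in which it is derivable. Five elementary properties of these sets show that they form an orthomodular lattice, and one use of the orthomodular law then identifies the implication. Soundness follows from four properties of the Sasaki projection, with no appeal to free orthomodular lattices.
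\end{abstract}

\maketitle

\section{Introduction}\label{S1}

Birkhoff and von Neumann proposed the closed subspaces of a Hilbert space as the propositions of quantum mechanics \cite{BirkhoffvonNeumann}. These subspaces form an orthomodular lattice, and the inequalities that are valid in all such lattices constitute orthomodular logic. Its many proof systems include the sequent calculus of Nishimura \cite{Nishimura}, the natural deduction system of Tokuo \cite{Tokuo}, and the recent calculi of Kawano and Kashima \cite{KawanoKashima}. Kornell introduced a system in which the assumptions are ordered, as successive measurements are, and in which the deduction theorem holds without restriction \cite{Kornell}. This paper gives a simpler proof of the main theorem about that system.

\begin{definition}\label{1.1}
The deductive system $NOM$ of \cite{Kornell} is specified as follows:
\begin{enumerate}
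\item the set $\Phi$ of \emph{formulas} is generated from propositional letters by $\wedge$, $\to$, and $\neg$;
\item a \emph{context} is a finite, possibly empty, sequence of formulas, and a \emph{sequent} $\Gamma \vdash \psi$ consists of a context $\Gamma$ and a formula $\psi$;
\item a set of sequents is \emph{closed} if it is closed under the rules in Figure~\ref{F1}, and the members of the least closed set are called \emph{derivable}.
\end{enumerate}
\end{definition}

\begin{figure}[ht]
\begin{equation*}
\infer[\rl{assumption}]{\Gamma, \phi \vdash \phi}{}
\end{equation*}

\begin{equation*}
\infer[\rl{cut}]{\Gamma \vdash \psi}{\Gamma \vdash \phi & \Gamma, \phi \vdash \psi}
\qquad\qquad
\infer[\rl{paste}]{\Gamma, \phi \vdash \psi}{\Gamma \vdash \phi & \Gamma \vdash \psi}
\end{equation*}

\begin{equation*}
\infer[\rl{compatible exchange}]{\Gamma, \psi, \phi \vdash \chi}
{\Gamma, \phi, \psi \vdash \phi & \Gamma, \phi, \psi \vdash \chi & \Gamma, \psi, \phi \vdash \psi}
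\end{equation*}

\begin{equation*}
\infer[\rl{$\wedge$I}]{\Gamma \vdash \phi \wedge \psi}{\Gamma \vdash \phi & \Gamma \vdash \psi}
\qquad\qquad
\infer[\rl{$\wedge$E}]{\Gamma \vdash \phi}{\Gamma \vdash \phi \wedge \psi}
\qquad\qquad
\infer[\rl{$\wedge$E}]{\Gamma \vdash \psi}{\Gamma \vdash \phi \wedge \psi}
\end{equation*}

\begin{equation*}
\infer[\rl{$\to$I}]{\Gamma \vdash \phi \to \psi}{\Gamma, \phi \vdash \psi}
\qquad\qquad
\infer[\rl{$\to$E}]{\Gamma, \phi \vdash \psi}{\Gamma \vdash \phi \to \psi}
\end{equation*}

\begin{equation*}
\infer[\rl{excluded middle}]{\Gamma \vdash \psi}{\Gamma, \phi \vdash \psi & \Gamma, \neg\phi \vdash \psi}
\qquad\qquad
\infer[\rl{explosion}]{\Gamma, \phi \vdash \psi}{\Gamma \vdash \neg\phi}
\end{equation*}
\caption{The rules of $NOM$.}\label{F1}
\end{figure}

The semantics uses the Sasaki projection \cite{Sasaki} and the Sasaki arrow,
\begin{equation*}
a \then b = (a \vee \neg b) \wedge b, \qquad\qquad a \to b = \neg a \vee (a \wedge b).
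\end{equation*}
An \emph{interpretation} is any function $\sem{\cdot}$ from $\Phi$ to an orthomodular lattice $\Q$. The \emph{value} of a context $\phi_1, \ldots, \phi_n$ is $\sem{\phi_1} \then \cdots \then \sem{\phi_n}$, bracketed from the left, and the value of the empty context is $\top$. A sequent $\Gamma \vdash \psi$ is \emph{true} if the value of $\Gamma$ is below $\sem{\psi}$. We call an interpretation \emph{homomorphic} if all formulas $\phi$ and $\psi$ satisfy
\begin{equation*}
\sem{\phi \wedge \psi} = \sem{\phi} \wedge \sem{\psi}, \qquad
\sem{\phi \to \psi} = \sem{\phi} \to \sem{\psi}, \qquad
\sem{\neg\phi} = \neg\sem{\phi}.
\end{equation*}
The main theorem of \cite{Kornell}, stated there as Results 3 and 4, has two parts:

\begin{result}[soundness]\label{R1}
The sequents that are true in a homomorphic interpretation form a closed set. Conversely, if the sequents that are true in a surjective interpretation form a closed set, then that interpretation is homomorphic.
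\end{result}

\begin{result}[completeness]\label{R2}
If a sequent is true in all homomorphic interpretations, then it is derivable.
\end{result}

\noindent
Our proof also yields the two companion statements, Results 1 and 2 of \cite{Kornell}:

\begin{result}[Sasaki arrow]\label{R3}
Each of the sequents $\Gamma \vdash \phi \to \psi$ and $\Gamma \vdash \neg(\phi \wedge \neg(\phi \wedge \psi))$ can be derived from the other by the rules of $NOM$.
\end{result}

\begin{result}[noncommutativity]\label{R4}
Let $NOM+E$ be the extension of $NOM$ by the rule that infers $\Gamma, \psi, \phi \vdash \chi$ from $\Gamma, \phi, \psi \vdash \chi$. A sequent $\phi_1, \ldots, \phi_n \vdash \psi$ is derivable in $NOM+E$ if and only if $(\phi_1 \wedge \cdots \wedge \phi_n) \to \psi$ is a classical tautology. For $n = 0$, this formula is read as $\psi$.
\end{result}

\noindent
We do not revisit the further results of \cite{Kornell} on defined connectives and quantifiers.

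The only earlier proof of Results \ref{R1} and \ref{R2} that is known to us is the original one. Its completeness argument first establishes Result~\ref{R3} by explicit derivations, which fill a section and involve an induction on contexts \cite[sec.~2]{Kornell}. It then proves that weakening is admissible, and it obtains the orthomodular law from two further derivations \cite[Prop.~3.1, Thm.~3.8]{Kornell}. Its soundness argument relies on the structure of the $96$-element free orthomodular lattice on two generators and on computations that are left to the reader \cite[Thm.~3.5]{Kornell}.

We reverse the order of the completeness argument. The rules show at once that the class $t$ of a formula $\phi \to \psi$ satisfies $\neg a \leq t$ and $a \wedge t = a \wedge b$, where $a$ and $b$ are the classes of $\phi$ and $\psi$. In an ortholattice, the existence of such elements $t$ implies the orthomodular law, which in turn forces $t = a \to b$. Hence only contraposition and double negation need derivations of more than two steps, and Result~\ref{R3} becomes a corollary. We also replace the class of a formula by the set of contexts that prove it. Entailment is then inclusion, and weakening is never needed. For soundness, we observe that the side premises of compatible exchange make both orders of the two assumptions equivalent to their conjunction. The whole proof uses nothing beyond the definition of an orthomodular lattice.

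Several ingredients are known. Mittelstaedt observed that orthomodularity amounts to modus ponens for the Sasaki arrow \cite{Mittelstaedt}, and the last paragraph of the proof of Theorem~\ref{2.3} is a form of that observation. Holliday gives a closely related axiomatic characterization of the Sasaki arrow, and his proof that negation reverses order is an algebraic counterpart of Lemma~\ref{2.2}(5) \cite[secs.~2.2, 2.4]{Holliday}. The representation of a formula by a set of contexts comes from phase semantics \cite{Girard}, which Lehmann has adapted to a different noncommutative quantum logic \cite{Lehmann}. Lemma~\ref{3.1} collects standard facts about Sasaki projections \cite{Foulis,Finch}, which we reprove. Finally, the derivations for negation in Lemma~\ref{2.2} are adapted from \cite[Lems.~2.3, 3.6]{Kornell}, and Proposition~\ref{3.3} and Lemma~\ref{3.4} follow the outlines of \cite[Prop.~3.4, Cor.~3.9]{Kornell}.

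\subsection*{Conventions}

Numbered references to \cite{Kornell} are to its arXiv version. An \emph{ortholattice} is a bounded lattice with an order-reversing involution $\neg$ such that $a \wedge \neg a = \bot$ for all $a$. It is \emph{orthomodular} if it satisfies either of the following laws:
\begin{align}
a \leq b \quad &\Longrightarrow \quad a \then b = a, \tag{O1}\label{O1}\\
\neg a \leq b \quad &\Longrightarrow \quad (a \to b) = b. \tag{O2}\label{O2}
\end{align}
The second is the usual orthomodular law for the pair $\neg a \leq b$. The two are equivalent because $a \to b = \neg(\neg b \then a)$. Since $\top \then a = a$, the value of $\Gamma, \phi$ is $g \then \sem{\phi}$ whenever $g$ is the value of $\Gamma$, even if $\Gamma$ is empty.

\section{Conjunction, implication, and negation}\label{S2}

This section constructs an orthomodular lattice from a closed set of sequents $\T$. We fix $\T$, and we assert a sequent to mean that it belongs to $\T$.

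\begin{definition}\label{2.1}
Let $\C$ be the set of all contexts. For each formula $\phi$, let
\begin{equation*}
|\phi| = \{\Gamma \in \C : \Gamma \vdash \phi\}.
\end{equation*}
Let $\Lat = \{|\phi| : \phi \in \Phi\}$, ordered by inclusion.
\end{definition}

By the assumption rule, the context $\Gamma, \phi$ always belongs to $|\phi|$. Thus,
\begin{equation}
|\phi| \subseteq |\psi| \quad\Longrightarrow\quad \Gamma, \phi \vdash \psi \ \text{ for every context } \Gamma. \tag{$*$}\label{star}
\end{equation}

\begin{lemma}\label{2.2}
For all formulas $\phi$ and $\psi$,
\begin{enumerate}
\item $|\phi \wedge \psi| = |\phi| \cap |\psi|$,
\item $|\phi| \cap |\phi \to \psi| = |\phi| \cap |\psi|$,
\item $|\neg\phi| \subseteq |\phi \to \psi|$,
\item $|\neg\neg\phi| = |\phi|$,
\item if $|\phi| \subseteq |\psi|$, then $|\neg\psi| \subseteq |\neg\phi|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This restates the conjunction rules.

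(2) If $\Gamma \vdash \phi$, then $\Gamma \vdash \psi$ is equivalent to $\Gamma, \phi \vdash \psi$ by paste and cut. The latter is equivalent to $\Gamma \vdash \phi \to \psi$ by the implication rules.

(3) Apply explosion and then $\to$I.

(4) If $\Gamma \vdash \neg\neg\phi$, then $\Gamma, \neg\phi \vdash \phi$ by explosion. Since also $\Gamma, \phi \vdash \phi$, excluded middle gives $\Gamma \vdash \phi$. Thus, $|\neg\neg\phi| \subseteq |\phi|$. For $\theta = \phi \to \neg\neg\phi$, claim (2) now reads
\begin{equation*}
|\phi| \cap |\theta| = |\neg\neg\phi|.
\end{equation*}
Hence $|\theta|$ includes $|\neg\neg\phi|$, and it includes $|\neg\phi|$ by (3). By \eqref{star} and excluded middle for the formula $\neg\phi$, we have $|\theta| = \C$. The displayed equation is therefore the claim.

(5) Assume that $|\phi| \subseteq |\psi|$ and $\Gamma \vdash \neg\psi$. By \eqref{star}, we have $\Gamma, \phi \vdash \psi$ and $\Gamma, \psi, \phi \vdash \psi$. We apply compatible exchange:
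\begin{equation*}
\infer{\Gamma, \phi, \psi \vdash \neg\phi.}
{\Gamma, \psi, \phi \vdash \psi
&
\infer[\rl{$\to$E}]{\Gamma, \psi, \phi \vdash \neg\phi}
  {\infer[\rl{explosion}]{\Gamma, \psi \vdash \phi \to \neg\phi}{\Gamma \vdash \neg\psi}}
&
\infer[\rl{paste}]{\Gamma, \phi, \psi \vdash \phi}
  {\Gamma, \phi \vdash \psi & \Gamma, \phi \vdash \phi}}
\end{equation*}
A cut with $\Gamma, \phi \vdash \psi$ gives $\Gamma, \phi \vdash \neg\phi$. Since also $\Gamma, \neg\phi \vdash \neg\phi$, excluded middle gives $\Gamma \vdash \neg\phi$.
\end{proof}

\begin{theorem}\label{2.3}
With $\neg|\phi| = |\neg\phi|$, the poset $\Lat$ is an orthomodular lattice with $\top = \C$, and $\phi \mapsto |\phi|$ is a homomorphic interpretation.
\end{theorem}

\begin{proof}
We refer to the claims of Lemma~\ref{2.2}. By (1), $\Lat$ has binary meets, and $|\phi \wedge \psi| = |\phi| \wedge |\psi|$. By (5) and (4), the operation $\neg$ is a well-defined order-reversing involution, so $\Lat$ has binary joins too. The assumption rule and $\to$I give $|\phi \to \phi| = \C$, which is the greatest element. By (3) and (2), we have $|\phi| \cap |\neg\phi| \subseteq |\psi|$ for every $\psi$, so $|\phi| \wedge \neg|\phi|$ is the least element. Thus, $\Lat$ is an ortholattice.

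Let $a = |\phi|$, $b = |\psi|$, and $t = |\phi \to \psi|$. Claims (3) and (2) say that $\neg a \leq t$ and $a \wedge t = a \wedge b$. If $b \leq a$, then $b = a \wedge t \leq t$, and so
\begin{equation*}
b \leq (b \vee \neg a) \wedge a \leq t \wedge a = b.
\end{equation*}
This proves \eqref{O1}. Hence \eqref{O2} is available, and for arbitrary $a$ and $b$, it gives
\begin{equation*}
t = \neg a \vee (a \wedge t) = \neg a \vee (a \wedge b) = a \to b. \qedhere
\end{equation*}
\end{proof}

\begin{corollary}\label{2.4}
Result~\ref{R3} holds.
\end{corollary}

\begin{proof}
Let $\T$ consist of the derivable sequents. The formulas $\alpha = \phi \to \psi$ and $\beta = \neg(\phi \wedge \neg(\phi \wedge \psi))$ satisfy $|\alpha| = |\beta|$ by Theorem~\ref{2.3} and De Morgan's laws. By \eqref{star}, both $\Gamma, \alpha \vdash \beta$ and $\Gamma, \beta \vdash \alpha$ are derivable. One cut then leads from $\Gamma \vdash \alpha$ to $\Gamma \vdash \beta$, and one cut leads back.
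\end{proof}

\section{Soundness, completeness, and noncommutativity}\label{S3}

This section proves the remaining three results. We first establish the lattice facts that they require.

\begin{lemma}\label{3.1}
For all elements $g$, $a$, and $b$ of an orthomodular lattice,
\begin{enumerate}
\item $(g \then a) \vee \neg a = g \vee \neg a$,
\item $g \then a \leq b$ if and only if $g \leq a \to b$,
\item if $g \then a \then b \leq a$, then $g \then a \then b = g \then (a \wedge b)$,
\item $g \leq (g \then a) \vee (g \then \neg a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This is \eqref{O2} for $\neg a \leq g \vee \neg a$.

(2) If $g \then a \leq b$, then $g \then a \leq a \wedge b$, so $g \leq (a \wedge b) \vee \neg a$ by (1). Conversely, if $g \leq (a \wedge b) \vee \neg a$, then $g \then a \leq (a \wedge b) \then a = a \wedge b$ by \eqref{O1}.

(3) Let $m = a \wedge b$. For any $h$ and any $c \geq m$, we have $\neg c \leq \neg m$, so (1) gives $(h \then c) \vee \neg m = h \vee \neg m$ and hence $h \then c \then m = h \then m$. The hypothesis implies that $g \then a \then b \leq m$. Using \eqref{O1} and then the cases $c = b$ and $c = a$, we find that
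\begin{equation*}
g \then a \then b = g \then a \then b \then m = g \then a \then m = g \then m.
\end{equation*}

(4) Let $s = g \vee \neg a$, let $p = g \then a = s \wedge a$, and let $q = g \then \neg a$. Since $\neg s \leq a$, we have $a = \neg s \vee p$ by \eqref{O2}. Applying (1) to $\neg a$, we obtain $g \leq q \vee a = p \vee q \vee \neg s$. The elements $g$, $p$, and $q$ are all below $s$, so $g \leq (p \vee q) \then s = p \vee q$ by \eqref{O1}.
\end{proof}

\begin{theorem}\label{3.2}
The sequents that are true in a homomorphic interpretation form a closed set.
\end{theorem}

\begin{proof}
In Figure~\ref{F1}, let $g$ be the value of $\Gamma$, let $a = \sem{\phi}$, and let $b = \sem{\psi}$. Each rule preserves truth:
\begin{itemize}
\item The assumption rule says that $g \then a \leq a$.
\item In cut and paste, the first premise gives $g \then a = g$ by \eqref{O1}.
\item In compatible exchange, the first and third premises give $g \then a \then b = g \then (a \wedge b) = g \then b \then a$ by Lemma~\ref{3.1}(3).
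\item The conjunction rules say that $g \leq a \wedge b$ if and only if $g \leq a$ and $g \leq b$.
\item The implication rules are Lemma~\ref{3.1}(2).
\item In excluded middle, the premises give $g \leq (g \then a) \vee (g \then \neg a) \leq b$ by Lemma~\ref{3.1}(4).
\item In explosion, the premise gives $g \then a = \neg a \wedge a = \bot$. \qedhere
\end{itemize}
\end{proof}

\begin{proposition}\label{3.3}
If the sequents that are true in a surjective interpretation form a closed set, then that interpretation is homomorphic.
\end{proposition}

\begin{proof}
Let $a = \sem{\phi}$ and $b = \sem{\psi}$. Let $g \in \Q$, and choose formulas $\gamma$ and $\omega$ with $\sem{\gamma} = g$ and $\sem{\omega} = \bot$. For the context $\gamma$, the rules and Lemma~\ref{3.1}(2) give
\begin{alignat*}{2}
g \leq \sem{\phi \wedge \psi} &\iff g \leq a \text{ and } g \leq b &&\iff g \leq a \wedge b,\\
g \leq \sem{\phi \to \psi} &\iff g \then a \leq b &&\iff g \leq a \to b,\\
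g \leq \sem{\neg\phi} &\iff g \then a \leq \bot &&\iff g \leq a \to \bot = \neg a.
\end{alignat*}
Only the first equivalence of the last line needs comment. If $\gamma \vdash \neg\phi$ is true, then so is $\gamma, \phi \vdash \omega$ by explosion. Conversely, if $g \then a = \bot$, then $\gamma, \phi \vdash \neg\phi$ and $\gamma, \neg\phi \vdash \neg\phi$ are both true, and so is $\gamma \vdash \neg\phi$ by excluded middle. Since $g$ is arbitrary, the three required equations follow.
\end{proof}

Theorem~\ref{3.2} and Proposition~\ref{3.3} together are Result~\ref{R1}.

\begin{lemma}\label{3.4}
Let $\T$ be a closed set. Then $\T$ contains every sequent that is true in the interpretation $\phi \mapsto |\phi|$ of Theorem~\ref{2.3}.
\end{lemma}

\begin{proof}
Let $\phi_1, \ldots, \phi_n \vdash \psi$ be true, and let $\theta = \phi_1 \to (\cdots \to (\phi_n \to \psi) \cdots)$. By $n$ uses of Lemma~\ref{3.1}(2), we have
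\begin{equation*}
\C = \top \leq |\phi_1| \to (\cdots \to (|\phi_n| \to |\psi|) \cdots) = |\theta|.
\end{equation*}
In particular, $|\theta|$ contains the empty context, so $\T$ contains $\vdash \theta$. By $n$ uses of $\to$E, it contains $\phi_1, \ldots, \phi_n \vdash \psi$.
\end{proof}

\begin{corollary}\label{3.5}
Result~\ref{R2} holds.
\end{corollary}

\begin{proof}
Let $\T$ consist of the derivable sequents. The interpretation $\phi \mapsto |\phi|$ is homomorphic by Theorem~\ref{2.3}, so Lemma~\ref{3.4} applies to any sequent that is true in all homomorphic interpretations.
\end{proof}

\begin{corollary}\label{3.6}
Result~\ref{R4} holds.
\end{corollary}

\begin{proof}
In a Boolean algebra, $\then$ is the meet and $\to$ is material implication. Thus, the added rule preserves truth in every two-valued homomorphic interpretation, as do the rules of $NOM$ by Theorem~\ref{3.2}. This proves the forward implication.

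For the converse, let $\T$ consist of the sequents that are derivable in $NOM+E$. The assumption rule, the added rule, and $\to$I yield $\Gamma, \phi \vdash \psi \to \phi$, so $|\phi| \subseteq |\psi \to \phi|$ by cut. Hence all $a, b \in \Lat$ satisfy $a \leq b \to a$. By Lemma~\ref{3.1}(2), $a \then b \leq a$, and so $a \then b = a \wedge b$. The same lemma now shows that $a \mapsto a \wedge b$ has a right adjoint and therefore preserves joins. Thus, $\Lat$ is a Boolean algebra. If $(\phi_1 \wedge \cdots \wedge \phi_n) \to \psi$ is a tautology, then $\phi_1, \ldots, \phi_n \vdash \psi$ is true in $\Lat$, and it belongs to $\T$ by Lemma~\ref{3.4}.
\end{proof}

\end{document}
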